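# A Vogel–Fulcher law for the Spiral kinetically constrained model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Spiral model is a kinetically constrained model (KCM) on $\mathbb Z^2$ whose ergodicity breaks at the critical density $p_c$ of oriented site percolation. Toninelli, Biroli and Fisher predicted that its time scales diverge like $\exp((p_c-p)^{-\gamma})$, with $\gamma$ fixed by the anisotropy of oriented percolation. We prove that the logarithm of the relaxation time is $\Lambda^{1+o(1)}$ as $p\uparrow p_c$, where $\Lambda$ measures the largest aspect ratio of a box that oriented percolation crosses lengthwise. We also prove that $\Lambda$ lies between two negative powers of $p_c-p$. The upper bound combines the constrained Poincaré inequality of Martinelli and Toninelli with a multi-scale construction of canonical paths that create very few vacancies.

## 1. Introduction

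The time scales of two-dimensional KCM are now well understood when the critical density of vacancies is zero (see [MT, MMT] and the monograph [HT]). Other KCM lose ergodicity at a non-trivial density, and so come closer to an ideal glass transition. For these, most rigorous results concern a fixed density in the ergodic phase [CMRT1, Har, HTF, Chl]. Here we study the approach to the transition in the Spiral model [TBF, TB, BT].

Let
$$\mathsf N=\{(0,1),(1,1)\},\qquad \mathsf E=\{(1,0),(1,-1)\}.$$
A set $A\subset\mathbb Z^2$ *facilitates* $x$ if it contains one of the pairs $x\pm\mathsf N$ and one of the pairs $x\pm\mathsf E$. This notion is invariant under rotation by $\pi/2$.

For $\omega\in\{0,1\}^{\mathbb Z^2}$, call $x$ *vacant* if $\omega_x=0$ and *occupied* otherwise. Let $c_x(\omega)$ be the indicator that the vacant set facilitates $x$. In the Spiral KCM each site with $c_x=1$ is resampled at rate one from the Bernoulli($p$) law. The process is reversible for the Bernoulli($p$) product measure $\mu$. We set $q=1-p$ and consider three time scales.

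- The *relaxation time* $T_{\rm rel}$ is the least $C$ such that $\operatorname{Var}(f)\le C\sum_x\mu(c_x\operatorname{Var}_x f)$ for all local $f$.
- The *persistence time* $\tau_0$ is the first time at which the origin is vacant in the stationary process.
- In *bootstrap percolation* one starts from the vacant set and, at each step, adds all facilitated sites. We write $\tau_{BP}$ for the step at which the origin is added.

They satisfy
$$\tfrac1{200}\,\mu(\tau_{BP})\le \mathbb E_\mu(\tau_0)\le T_{\rm rel}/q. \tag{1.1}$$
The second inequality is [CMRT2, Theorem 4.7]. The first is essentially [MT, Lemma 4.3], and the appendix gives the argument for all $q$.

Toninelli and Biroli [TB] proved that the bootstrap threshold is $p_c$, the critical parameter of oriented site percolation. Assuming a conjecture on the anisotropy of oriented percolation, they also showed that the transition is discontinuous and that the associated crossover length grows faster than any power. The physics papers [TBF, BT] predict the Vogel–Fulcher type law
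$$\log T_{\rm rel}\approx \xi_\parallel/\xi_\perp\approx(p_c-p)^{-\gamma},\qquad \gamma=\nu_\parallel-\nu_\perp\approx0.64, \tag{1.2}$$
where $\xi_\parallel,\xi_\perp$ are the two correlation lengths of oriented percolation. It is known that $T_{\rm rel}<\infty$ for $p<p_c$ [CMRT2, Har]. However, the general upper bound of [CMRT1] is exponential in a power of the crossover length, which is one exponential more than (1.2). As far as we know, no bound of the order (1.2) has been proved.

### 1.1. Main results and plan of the paper

Let $V(m,n)$ be the probability that oriented site percolation with parameter $p$ crosses a box of width $m$ and length $n$ in the direction of time. The precise definition is in Section 2. Set
$$\Lambda=\Lambda(p)=\sup_{m,n}\ \frac nm\,V(m,n).$$
This is the finite-size version of $\xi_\parallel/\xi_\perp$, and it is defined without any scaling hypothesis.

**Theorem 1.** *Let $p=p_c-\varepsilon$. There exist $\alpha,c,C>0$ such that the following holds for every $\delta>0$ and all sufficiently small $\varepsilon>0$. Each $T\in\{\mu(\tau_{BP}),\,\mathbb E_\mu(\tau_0),\,T_{\rm rel}\}$ satisfies*
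$$\exp(c\Lambda)\le T\le\exp(\Lambda\,\varepsilon^{-\delta}),$$
*and $c\,\varepsilon^{-\alpha}\le\Lambda\le C\varepsilon^{-1/\alpha}$. In particular $\log T=\Lambda^{1+o(1)}$ as $\varepsilon\to0$.*

**Remark 1.1.** The theorem is unconditional. We do not prove that $\Lambda=\varepsilon^{-\gamma+o(1)}$ for some $\gamma$, which is a question about the critical exponents of oriented percolation. Whenever this holds, all three time scales equal $\exp(\varepsilon^{-\gamma+o(1)})$ with the same $\gamma$.

The upper bound rests on the method that Martinelli and Toninelli [MT] devised for models with vanishing critical density. One first proves a Poincaré inequality with a long-range constraint, which asks for a rare droplet somewhere in a good environment. One then carries the droplet to the site to be updated.

The new difficulty is that a vacant droplet must have diameter of order $\xi_\parallel$, while we can afford only about $\xi_\parallel/\xi_\perp$ extra vacancies. Our droplets are therefore sparse sets that cut the long occupied paths at every scale. Multi-scale droplets were used for the FA-2f model in [HMT], by a different mechanism.

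Section 2 contains the estimates on oriented percolation. Section 3 is deterministic and shows how to move sparse droplets. Section 4 proves Theorem 1. Throughout, $c$ and $C$ are positive constants that may change from line to line.

## 2. Crossing estimates for oriented site percolation

Duminil-Copin, Tassion and Teixeira [DTT] proved a box-crossing property and polynomial anisotropy for critical oriented *bond* percolation. We need near-critical statements for *site* percolation, so we prove them directly. Lemmas 2.4 and 2.5 are weak analogues of their results.

### 2.0.1. Notation

Each site of $\mathbb L=\{(x,t)\in\mathbb Z^2: x+t\text{ even}\}$ is open independently with probability $p$. A *path* is a sequence $(x(t),t)$ with $|x(t+1)-x(t)|=1$. It is *open* if all its sites, except possibly the first, are open. Two paths whose left-right order is exchanged between two times share a site.

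For positive even $m,n$, let $V(m,n)$ be the probability of an open path in $[0,m]\times[0,n]$ from $t=0$ to $t=n$. Let $H(m,n)$ be the probability of an open path in the same box from $x=0$ to $x=m$. We call these *vertical* and *horizontal* crossings.

Let $\mathsf t(m)$ be the least $n$ for which the horizontal crossing occurs. A crossing of width $jm$ traverses $j$ independent strips in order. Hence
$$\mathsf t(jm)\ \text{ stochastically dominates a sum of $j$ independent copies of }\mathsf t(m). \tag{2.1}$$
Moreover $H(jm,jn)\le jH(m,n)$ and $H(jm,n)\le H(m,n)^j$.

We use the Harris and BK inequalities [Gri], and the square-root trick: if a union of $k$ increasing events has probability at least $1-\beta$, one of them has probability at least $1-\beta^{1/k}$.

Let $M_n$ be the maximal number of disjoint vertical crossings of $[0,3n]\times[0,n]$ all of whose sites are open.

**Proposition 2.1.** *There exists $\alpha\in(0,1)$ such that, for $p=p_c-\varepsilon$ with $\varepsilon$ small:*

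1. *$c\,\varepsilon^{-\alpha}\le\Lambda\le C\varepsilon^{-1/\alpha}$.*
2. *An open path with $k$ steps starts at a given site with probability at most $C\exp(-c\,\varepsilon^{1/\alpha}k)$.*
3. *For every $\delta>0$ there is $c_\delta>0$ such that $\mathbb P(M_n\ge L)\le e^{-c_\delta L}$ for all $L\ge\Lambda\varepsilon^{-\delta}$ and all powers of two $n$, provided $\varepsilon$ is small in terms of $\delta$.*

### 2.1. Two finite-size criteria

**Lemma 2.2.** *For every $K\ge1$ there is $\beta_K>0$ with the following property. Let $p\le p_c$, $b\ge100$ and $u>0$ even. The probability of an open path $(x(t))_{0\le t\le2u}$ with $\max_t|x(t)|\le Kb$ and $|x(u)-x(0)|\ge b$ is at most $1-\beta_K$.*

*Proof.* We use a block construction in the style of [Dur]. Suppose that the probability exceeds $1-\beta_K$, with $\beta_K$ very small. Cover $[-Kb,Kb]$ by intervals of length $b/10$.

By the square-root trick and reflection symmetry, there are centres $z_0,z_1,z_2$ with $z_1-z_0\ge0.9b$ such that the following event $G$ has probability as close to one as we wish. There is an open path in $[-Kb,Kb]\times[0,2u]$ with $|x(iu)-z_i|\le b/20$ for $i=0,1,2$. We call the $z_i$ its nominal positions.

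We arrange copies of $G$ in generations. Those of generation $j$ occupy the times $[ju,(j+2)u]$. They are reflected according to a sign $s_j$ and spaced by an even integer $h$ with $|h-b/5|\le1$.

Choose $s_{j+1}$ so that $s_{j+1}s_j(z_2-z_1)\le0$. Place generation $j+1$ so that each copy of generation $j$ has two adjacent *children*. Their nominal initial positions differ from the parent's nominal middle position by $-s_{j+1}h$ and $-2s_{j+1}h$, up to an error of at most $1$.

At time $(j+2)u$, the nominal difference between child and parent has sign $s_{j+1}$ and modulus at least $0.9b-2h-1$. Actual differences are within $b/10$ of nominal ones. So the second half of the parent's path meets the first half of each child's path.

The copies form an oriented site percolation whose range of dependence is bounded in terms of $K$. By [LSS] it percolates if $\beta_K$ is small, and this gives an infinite open path. Since $\mathbb P(G)$ is continuous in $p$, the same holds at some $p'<p\le p_c$, a contradiction. ∎

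Fix a constant $\eta\le\beta_4/1000$ that is small enough for the next lemma. Let $w(n)$ be the least positive even $m$ with $H(m,n)\le\eta$. It is non-decreasing in $n$ and in $p$, and $w(n)\le n+2$. Call a power of two $n\ge8$ *subcritical* if $V(3w(n),n/2)<\eta$.

**Lemma 2.3.** *If $n$ is subcritical, an open path with $k$ steps starts at a given site with probability at most $C2^{-k/n}$. At $p=p_c$ no $n$ is subcritical.*

*Proof.* Let $m=w(n)$ and tile the plane by translates of $[0,m]\times[0,n/2]$. Call this cell *bad* if an open path starts in it and reaches the top or a lateral side of $[-m,2m]\times[0,n]$. This has probability at most $2H(m,n)+V(3m,n/2)<3\eta$. Bad cells have a bounded range of dependence.

An open path with $k$ steps produces a connected set of at least $2k/n-2$ bad cells. A Peierls argument gives the first claim for small $\eta$. The strict inequality persists when $p$ is slightly increased, which gives the second claim. ∎

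### 2.2. Polynomial bounds

**Lemma 2.4.** *There is $\alpha\in(0,1)$ such that $w(n)\le Cn^{1-\alpha}$ for all $p\le p_c$.*

*Proof.* Let $m\ge100$ and $t$ be even with $H(m,t)\le\eta$. Outside an event of probability at most $27\eta$, none of the boxes
$$[0,10m]\times[0,10t],\quad[0,10m]\times[2t,11t],\quad[0,2m]\times[0,2t],\quad[5m,10m]\times[6t,11t]$$
is crossed horizontally.

In that case a horizontal crossing of $[0,10m]\times[0,11t]$ starts before time $2t$ and ends after time $10t$. It also satisfies $x(2t)<2m$ and $x(6t)>5m$. Lemma 2.2 with $b=3m$, $u=4t$ and $K=4$ yields $H(10m,11t)\le1-\beta_4+27\eta$.

Since $H(10m,10t)\le10\eta$, we obtain
$$\mathbb E\big[\min(\mathsf t(10m),11t)\big]\ge(10+0.8\beta_4)\,t.$$
By (2.1) and Chebyshev's inequality, there is an absolute constant $j$ such that $H(10jm,t')\le\eta$ for some even $t'\ge(10+\beta_4/2)jt$. Thus multiplying the width by $10j$ multiplies the admissible time by a strictly larger constant. Iterating from $H(100,98)=0$ proves the lemma. ∎

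*Proof of Proposition 2.1 (1) and (2).* Let $r_n$ be the rightmost position at time $n$ of an open path started in $\{x\le0\}$ at time $0$. We first recall Durrett's argument [Dur] for
$$\mathbb E_{p_c}(r_n)-\mathbb E_p(r_n)\ge2\varepsilon n. \tag{2.2}$$

Raise the parameter from $p$ to $p_c$ one time layer after another, in increasing order, and consider layer $k$. Let $y-1$ be the rightmost position reached at time $k-1$. With probability $\varepsilon$, the site $(y,k)$ is open at $p_c$ and closed at $p$. The set reached at time $k$ then grows from some $A\subset(-\infty,y-2]$ to a set containing $A\cup\{y\}$.

Write $R(A)$ for the rightmost position reached at time $n$ from $A$. Then
$$R(A\cup\{y\})-R(A)=\big(R(\{y\})-R(A)\big)^+\ge R((-\infty,y])-R((-\infty,y-2]).$$
The right side has mean $2$. Summing over $k$ gives (2.2).

Suppose now that $n$ is not subcritical at $p$. Using disjoint strips of width $3w(n)$, we get $\mathbb E_p(r_{n/2})\ge-Cn^{1-\alpha}$. The bound $H(jm,n)\le H(m,n)^j$ gives $\mathbb E_{p_c}(r_{n/2})\le Cn^{1-\alpha}$. By (2.2), $\varepsilon n\le Cn^{1-\alpha}$. Hence the least subcritical scale $n_*$ satisfies
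$$n_*\le C\varepsilon^{-1/\alpha}.$$
Lemma 2.3 now gives (2). It also gives $V(m,n)\le Cm2^{-n/n_*}$, so $\Lambda\le Cn_*$.

For the lower bound on $\Lambda$, take a power of two $n\in[1/\varepsilon,2/\varepsilon]$. Let $m=3w(n)$, with $w$ computed at $p_c$. By Lemma 2.3 and independent thinning,
$$V_p(m,n/2)\ge(p/p_c)^{n/2}V_{p_c}(m,n/2)\ge c.$$
Therefore $\Lambda\ge cn/m\ge c\,\varepsilon^{-\alpha}$. ∎

### 2.3. The number of disjoint crossings

**Lemma 2.5.** *There is an absolute constant $\zeta\in(0,1)$ with the following property. For every power of two $R\ge4$ there is $c_R>0$ such that, if $p\le p_c$, $n\ge2R$ is a power of two, $m=w(n)\ge100/\zeta$ and $w(n/R)\le\zeta m$, then $V(3m,n)\le1-c_R$.*

*Proof.* Let $b$ be the least even integer with $b\ge\zeta m$, and put $u=n/R$ and $v=7b$. We first show that
$$V(v,n/2)\le1-\beta_2/4. \tag{2.3}$$

By minimality of $m$ we have $H(m-2,n)>\eta$. If $\zeta$ is small, this forces $H(10v,n/4)\ge1-\beta_2/4$. Indeed, otherwise each of $\lfloor(m-2)/(10v)\rfloor$ independent copies of $\mathsf t(10v)$ would exceed $n/4$ with probability at least $\beta_2/4$. Their sum would then exceed $n$ with probability at least $1-\eta$, contradicting (2.1).

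If (2.3) failed, the following would hold together with probability at least $1-3\beta_2/4$:

- $[v,2v]\times[0,n/2]$ and $[8v,9v]\times[0,n/2]$ are crossed vertically;
- $[0,10v]\times[0,n/4]$ is crossed horizontally.

These crossings combine into an open path in $[0,10v]\times[0,n/2]$ with $x(n/4)-x(0)\ge6v$. This contradicts Lemma 2.2 with $K=2$, and proves (2.3).

Now consider the following increasing events, for boxes meeting $[0,3m]\times[0,n]$.

- A box $[jb,(j+1)b]\times[iu,(i+1)u]$ is crossed horizontally in a given direction. This has probability at most $\eta$.
- For a given $i\ge1$ with $iu\le n/2$, an open path in $[0,3m]\times[0,2iu]$ runs from bottom to top and has $|x(iu)-x(0)|\ge b$. This has probability at most $1-\beta_{3/\zeta}$.
- A box $[jb,(j+7)b]\times[0,n/2]$ is crossed vertically. This has probability at most $1-\beta_2/4$.

Their number is bounded in terms of $R$. By Harris' inequality they all fail with probability at least some $c_R>0$.

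If the events of the first two kinds fail, a vertical crossing of $[0,3m]\times[0,n]$ stays within distance $3b$ of $x(0)$ up to time $n/2$. It then realises an event of the third kind. So when all the events fail there is no such crossing. ∎

*Proof of Proposition 2.1 (3).* If $n\ge n_*\varepsilon^{-\delta/3}$, then $V(3n,n)\le1/2$ by Lemma 2.3, and the BK inequality gives the claim. If $n<8$, then $M_n$ is bounded.

In the remaining cases put $\bar n=\min(n,n_*/2)$. Note that $n_*\ge c\Lambda$ is large. The scale $\bar n$ is not subcritical, so $\bar n/w(\bar n)\le6\Lambda/\eta$.

Descend along $n_i=\bar n/R^i$. Stop at the first $i$ such that $n_i<2R$, or $w(n_i)<100/\zeta$, or $w(n_{i+1})\le\zeta w(n_i)$. Then $m:=w(n_i)\ge\zeta^iw(\bar n)$. Since $i\le\log n_*/\log R$, we can choose $R=R(\delta)$ so that $\zeta^i\ge\varepsilon^{\delta/3}$. Consequently
$$n/m\le C\Lambda\,\varepsilon^{-2\delta/3}.$$

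If we stopped for one of the first two reasons, then $m\le C_\delta$. In that case $M_n\le2n\le C_\delta\Lambda\varepsilon^{-2\delta/3}<L$.

Otherwise Lemma 2.5 applies at the scale $n_i$. During its first $n_i$ steps, each path counted by $M_n$ does one of two things. It crosses some box $[jm,(j+3)m]\times[0,n_i]$ vertically, or it crosses some box $[jm,(j+1)m]\times[0,n_i]$ horizontally in one of the two directions.

By BK, the number of disjoint crossings of each such box has a geometric tail, with parameter depending only on $R$. There are $O(1+n/m)$ such variables, and they split into a bounded number of independent families. Hölder's inequality gives $\mathbb E\,e^{c'M_n}\le C^{1+n/m}$ for some $c'=c'(\delta)>0$. Markov's inequality concludes the proof. ∎

## 3. A general approach to legal paths with few extra vacancies

In this section $A\subset\mathbb Z^2$ is a deterministic set, thought of as the vacant set. An *$\mathsf N$-path* is a sequence of sites with increments in $\mathsf N$, and an *$\mathsf E$-path* is defined likewise. We write $B(y,\rho)$ for the set of sites within Euclidean distance $\rho$ of $y\in\mathbb R^2$.

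**Definition 3.1.** Let $L\ge1$. The set $A$ is *$L$-good in $W$* if the following holds for every finite $D\subset W$ and every $r\ge1$. There is a set $Z\subset D$ with
$$|Z|\le L\,(1+\operatorname{diam}(D)/r)^2$$
that meets every $\mathsf N$-path and every $\mathsf E$-path in $D\setminus A$ with at least $r$ sites.

Enlarging $A$ preserves this property.

### 3.1. Legal paths

A *legal path from $A$ in $W$* is a sequence $\emptyset=X_0,\dots,X_k$ of finite subsets of $W\setminus A$. We require that $X_i$ and $X_{i+1}$ are equal, or differ in one site that is facilitated by $A\cup X_i$. Its *width* is $\max_i|X_i|$, and it *empties* $x$ if $x\in A\cup X_k$.

Let $\operatorname{cost}_W(D\mid A)$ be the least $S$ such that each $x\in D$ is emptied by some legal path from $A$ in $W$ of width at most $S$.

Legal moves are reversible. Also, if $A\subset A'$, then $(X_i\setminus A')$ is a legal path from $A'$. This has a useful consequence when $\operatorname{cost}_W(\{x\}\mid A)\le S$. Whatever set $Y$ is currently held empty, we can pass from $Y$ to $Y\cup\{x\}$ with at most $S$ further vacancies. To do so, run the path, and then run it backwards while keeping $x$ empty. The same holds for the passage from $Y\cup\{x\}$ to $Y$.

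Part (b) of the next lemma is Bennett's recursion for reversible computation [Ben].

**Lemma 3.2.**

*(a) $\operatorname{cost}_W(D'\mid A)\le\operatorname{cost}_W(D\mid A)+\operatorname{cost}_W(D'\mid A\cup D)+4$.*

*(b) Suppose that $Z_0\subset A$, that $|Z_t|\le s$ for all $t$, and that $\operatorname{cost}_W(Z_{t+1}\mid A\cup Z_t)\le S$ for $0\le t<k$. Then $\operatorname{cost}_W(Z_k\mid A)\le S+s(2+\log_2k)$.*

*Proof.* (a) Follow a legal path from $A\cup D$. Before each move, empty the at most four sites of $D$ that it uses, and refill them afterwards.

(b) We claim that if $t'-t\le2^j$, then starting from $A\cup Z_t$ one can empty exactly $Z_{t'}$ with width at most $S+(j+1)s$. For $j=0$, empty the sites one at a time. For the induction step, let $t''$ be a midpoint. Empty $Z_{t''}$, use it to empty $Z_{t'}$, and then reverse the first stage while holding $Z_{t'}$ empty. ∎

### 3.2. Sweeps

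For an integer $K\ge3$ let
$$\mathcal C_K=\{(x,y)\in\mathbb R^2:\ y\le(1-1/K)x,\ \ y\le-Kx\}.$$
This cone contains $-\mathsf N$, and $\mathcal C_{K+1}\setminus\{0\}$ lies in its interior.

A *$K$-terrain* is a non-empty proper subset $J\subset\mathbb Z^2$ with $(J+\mathcal C_K)\cap\mathbb Z^2\subset J$. It has the form $\{(n,y):y<b(n)\}$ for some function $b$, and the sites $(n,b(n))$ form its *surface*. Every $K$-terrain is a $(K+1)$-terrain.

A surface site $z=(n,b(n))$ is *loose* if
$$z\in A,\qquad\text{or}\qquad b(n+1)>b(n),\qquad\text{or}\qquad b(n-1)\ge b(n)+2.$$
In the second case $z+\mathsf E\subset J$, and in the third case $z-\mathsf E\subset J$.

Let $I\subset F$ be $K$-terrains with $F\setminus I$ finite. A *sweep from $I$ under $F$* is a sequence of $K$-terrains
$$I=I_0\subset I_1\subset\dots\subset I_k=I^*\subset F.$$
Each is obtained from the previous one by adding a loose site, and $I^*$ has no loose site in $F$. The site $z$ added to $I_t$ satisfies $z-\mathsf N\subset I_t$, so it is in $A$ or is facilitated by $I_t$.

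An *arc* of a set $J$ is an $\mathsf E$-path in $J\setminus A$ that can be prolonged by one step, at each end, to a site outside $J$. Arguments related to part (b) below locate the bootstrap threshold in [TB, Har].

**Lemma 3.3.**

*(a) A sweep exists.*

*(b) For every $z\in F\setminus I^*$, some arc of $F$ disjoint from $I^*$ passes through $z$ or vertically below $z$.*

*(c) No arc of $I_t$ is disjoint from $I$.*

*Proof.* (a) Write $z'\preceq z$ if $z'-z\in\mathcal C_K$. Suppose that the current terrain $J$ has loose sites in $F$, and let $z=(n,b(n))$ be a $\preceq$-minimal one. It suffices to show that $J\cup\{z\}$ is a terrain. If it is not, there is a surface site $(n',b(n'))\preceq z$ with $n'\ne n$.

If $n'<n$, let $n''$ minimise $b(j)-(1-1/K)j$ over $n'\le j<n$. The minimum is at most the value at $j=n$, so $b(n''+1)>b(n'')$.

If $n'>n$, let $n''$ minimise $b(j)+Kj$ over $n<j\le n'$. The minimum is again at most the value at $j=n$, so $b(n''-1)\ge b(n'')+K$.

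In both cases $(n'',b(n''))$ is loose and precedes $z$, and so it lies in $F$. This contradicts the minimality of $z$.

(b) Let $b$ describe $I^*$. Let $[n_1,n_2]$ be the maximal interval of columns, containing the column of $z$, whose surface sites lie in $F$. None of these sites is loose. So they lie outside $A$ and form an $\mathsf E$-path.

Moreover $b(n_2+1)\le b(n_2)$ and $b(n_1-1)\le b(n_1)+1$. By maximality of the interval, $(n_2+1,b(n_2))$ and $(n_1-1,b(n_1)+1)$ are outside $F$.

(c) Suppose that such an arc exists, and let $z$ be the first of its sites to be added. Each of the pairs $z\pm\mathsf E$ contains a site that is on the arc or outside $I_t$. So neither pair was contained in the terrain when $z$ was added. Since $z\notin A$, it was not loose, a contradiction. ∎

### 3.3. The cost of a sweep

Fix $L\ge1$. Let $\Phi_K(r)$ be the least number $S\ge1$ such that
$$\operatorname{cost}_{F\setminus I}(I^*\mid A\cup I)\le S$$
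for every sweep of $K$-terrains with $\operatorname{diam}(F\setminus I)\le r$ and with $A$ being $L$-good in $F\setminus I$. This quantity is non-decreasing in $K$, $r$ and $L$. A legal path in $F\setminus I$ uses only those sites of $I$ that are at $\ell^\infty$-distance one from $F\setminus I$.

**Theorem 3.4.** *For all $K\ge3$ and $\delta>0$ there is $C=C(K,\delta)$ such that $\Phi_K(r)\le CLr^\delta$ for all $r\ge1$.*

The proof alternates between two steps. Sweeps let a sparse set act like a vacant ball. Such sparse sets, in turn, simulate sweeps on a larger scale.

**Lemma 3.5.** *There are absolute constants $\kappa,\rho_0>0$ such that the following holds whenever $A$ is $L$-good in $W=B(y,2\rho)$.*

*(a) Suppose that $\rho\ge\rho_0$ and that $W\setminus A$ contains no $\mathsf N$- or $\mathsf E$-path with at least $\kappa\rho$ sites. Then*
$$\operatorname{cost}_W\big(B(y,(1+\kappa)\rho)\mid A\cup B(y,\rho)\big)\le\Phi_3(\rho).$$

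*(b) For every $\rho\ge2$ there is a set $Z\subset W$, called a* seed, *with*
$$|Z|\le CL\log\rho,\qquad\operatorname{cost}_W\big(B(y,\rho)\mid A\cup Z\big)\le C\,\Phi_3(\rho)\log\rho.$$

*Proof.* (a) Take $y$ as the origin of coordinates. Let $\rho<|z|\le(1+\kappa)\rho$ and $u=z/|z|$. By rotational symmetry we may assume that the argument of $u$ lies in $[25^\circ,115^\circ]$. The extreme rays of $\mathcal C_3$ are spanned by $(-3,-2)$ and $(1,-3)$. Hence $\langle v,u\rangle\le-c|v|$ for all $v\in\mathcal C_3$.

Consider the $3$-terrains
$$I=\{x:\langle x,u\rangle\le(1-\kappa)\rho\},\qquad F=I\cup(z+4\kappa\rho\,\vec e_2+\mathcal C_3),$$
both intersected with $\mathbb Z^2$. The set $F\setminus I$ lies within distance $C_0\kappa\rho$ of $\rho u$, where $C_0$ is absolute.

Choose $\kappa$ small and then $\rho_0$ large. Then $F\setminus I\subset W$ and $\operatorname{diam}(F\setminus I)\le\rho$. The sites of $I$ adjacent to $F\setminus I$ lie in $B(y,\rho)$, because
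$$(1-\kappa)^2\rho^2+(C_0\kappa\rho+2)^2\le\rho^2.$$

It remains to check that $z\in I^*$. If not, Lemma 3.3(b) gives an arc of $F$ through or below $z$. An $\mathsf E$-path never rises, and $F$ contains every site $(z_1+i,y')$ with $0\le i\le\kappa\rho$ and $y'\le z_2$. So the arc has at least $\kappa\rho$ sites, which is excluded.

(b) Let $\rho_i=(1+\kappa)^i\rho_0$. Put $B(y,\min(\rho,\rho_0))$ into $Z$. For each $\rho_i<\rho$, add at most $CL$ sites that meet all paths in $B(y,2\rho_i)\setminus A$ with at least $\kappa\rho_i$ sites. Now apply (a) to $A\cup Z$ at each of these $O(\log\rho)$ radii, and combine the steps by Lemma 3.2(a). ∎

**Lemma 3.6.** *For every $K\ge3$ there is $C_K$ such that, for $2\le\rho\le r$,*
$$\Phi_K(r)\le C_K\Big[\Phi_{K+1}(C_K\rho)\log\rho+(r/\rho)^2L\log^2r\Big].$$

*Proof.* Fix a sweep $(I_t)_{t\le k}$ as in the definition of $\Phi_K(r)$, so that $k\le Cr^2$. Let $A'=A\cup I$, which is $L$-good in $F$. All costs below are taken in $W=F\setminus I$.

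Choose an integer $h\le C_K\rho$ such that $B(-h\vec e_2,2\rho)\subset\mathcal C_K$, and set $J_t=I_t-h\vec e_2$. Then $B(y,2\rho)\subset I_t$ for every $y\in J_t$.

Cover $J_t\setminus I$ by $O((r/\rho)^2)$ balls $B(y,\rho)$ with centres in $J_t\setminus I$. Let $Z_t\subset I_t\setminus I$ consist of the following sites.

- The sites outside $I$ of a seed, relative to $A'$, for each of these balls.
- At most $CL(r/\rho)^2$ sites that meet every $\mathsf E$-path in $I_t\setminus A'$ with at least $\rho$ sites.

Then $Z_0=\emptyset$ and $|Z_t|\le C(r/\rho)^2L\log\rho$. By Lemma 3.5(b),
$$\operatorname{cost}_W(J_t\mid A'\cup Z_t)\le C\,\Phi_3(\rho)\log\rho. \tag{3.1}$$
We claim that also
$$\operatorname{cost}_W(I_t\mid A'\cup Z_t\cup J_t)\le\Phi_{K+1}(C_K\rho). \tag{3.2}$$

Let $z\in I_t\setminus J_t$, and define
$$\Gamma=z+(K+2)\rho\,\vec e_2+\mathcal C_{K+1},\qquad F'=J_t\cup(I_t\cap\Gamma).$$
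Both $J_t$ and $F'$ are $(K+1)$-terrains. The terrain $J_t$ contains all sites of $z-h\vec e_2+\mathcal C_K$, and the cone $\mathcal C_{K+1}$ is strictly narrower than $\mathcal C_K$. Hence $\operatorname{diam}(F'\setminus J_t)\le C_K\rho$.

Perform a sweep from $J_t$ under $F'$, with vacant set $A'\cup Z_t$. To prove (3.2) it suffices to show that this sweep reaches $z$.

If it does not, Lemma 3.3(b) gives an arc of $F'$ through or below $z$. This arc lies in $I_t\setminus(A'\cup Z_t)$, so it has fewer than $\rho$ sites. Its two prolonging sites are therefore within $\rho$ columns of $z$ and at height at most $z_2+\rho$. It follows that they belong to $\Gamma$. Being outside $F'$, they must be outside $I_t$.

We have found an arc of $I_t$ disjoint from $I$, which contradicts Lemma 3.3(c). This proves (3.2).

The only site of $I_{t+1}\setminus I_t$ is in $A$ or is facilitated by $I_t$. So (3.1), (3.2) and Lemma 3.2(a) give
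$$\operatorname{cost}_W(I_{t+1}\mid A'\cup Z_t)\le C\,\Phi_{K+1}(C_K\rho)\log\rho,$$
where we set $I_{k+1}=I^*$. For any $z\in I^*$, apply Lemma 3.2(b) to the sequence $Z_0,\dots,Z_k,\{z\}$. This gives the stated bound. ∎

*Proof of Theorem 3.4.* We show by induction on $j\ge1$ that, for all $K\ge3$ and $r\ge2$,
$$\Phi_K(r)\le C_{K,j}\,L\,r^{2/j}(\log r)^{j+1}.$$
For $j=1$, empty the sites of the sweep in order. For the induction step, apply Lemma 3.6 with $\rho=\max(2,r^{j/(j+1)})$. Taking $j>2/\delta$ finishes the proof. ∎

## 4. Proof of Theorem 1

### 4.0.1. Reader's guide and notation

The bounds on $\Lambda$ are Proposition 2.1(1). By (1.1), it remains to bound $\mu(\tau_{BP})$ from below and $T_{\rm rel}$ from above. These are Parts I and II.

For a site $(x,y)$ put $X=2x-y$ and $Y=x+2y$. The maps $(x,y)\mapsto(X,y)$ and $(x,y)\mapsto(Y,x)$ are bijections from $\mathbb Z^2$ onto $\mathbb L$. They send $\mathsf N$-paths and $\mathsf E$-paths, respectively, to paths of $\mathbb L$. Section 2 therefore applies to both kinds of occupied paths.

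### 4.1. Part I: the lower bound

We weave long occupied paths into a blocked structure, using the T-junctions of [TB].

**Claim 4.1.** *Let $\gamma$ be an $\mathsf N$-path that visits every row visited by an $\mathsf E$-path $\gamma'$. Suppose that $\gamma'$ starts strictly to the left of $\gamma$ and ends strictly to its right. Then $z+\mathsf E$ meets $\gamma$ for some $z\in\gamma'$.*

*Proof.* Let $g(y)$ be the abscissa of $\gamma$ in row $y$. Let $z=(x,y)$ be the last site of $\gamma'$ with $x<g(y)$. If $x+1=g(y)$, we are done. Otherwise the next site of $\gamma'$ is $(x+1,y-1)$, and
$$x+1\ge g(y-1)\ge g(y)-1\ge x+1.$$
So that site is on $\gamma$. ∎

Choose $m,n$ with $\frac nmV(m,n)\ge\Lambda/2$. By Proposition 2.1(1) and (2), $m\le n/1000$ and $n\le\varepsilon^{-C}$ for small $\varepsilon$. Let $h$ be a multiple of $5$ nearest to $n/2$, and let $G$ be the set of sites with $(X,Y)\in h\mathbb Z^2$.

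An *$\mathsf N$-stick* at $z\in G$ is a minimal occupied $\mathsf N$-path along which $|X-X(z)|\le n/100$, while $Y-Y(z)$ runs from below $-n$ to above $n$. An *$\mathsf E$-stick* is defined by exchanging the roles of $X$ and $Y$.

We have $Y=(5y+X)/2$. So a vertical crossing of any one of $n/(200m)$ disjoint boxes of size $m\times n$ provides an $\mathsf N$-stick. Each stick therefore exists with probability at least $1-e^{-\Lambda/400}$.

Put $D=e^{\Lambda/1000}$. With probability at least $1/2$, both sticks exist at every $z\in G\cap B(0,2D)$. Fix a choice of them.

For $z\in G\cap B(0,3D/2)$, let $z'\in G$ have $(X,Y)$-coordinates $(X(z)+h,Y(z))$. Relative to the row of $z$, the $\mathsf E$-stick at $z$ stays in the rows $[-0.21n,0.21n]$. The $\mathsf N$-stick at $z'$ visits all these rows. By Claim 4.1, some site of the former has an $\mathsf E$-neighbour on the latter. Cut the $\mathsf E$-stick at that site.

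By rotational symmetry we can treat its other end, and both ends of each $\mathsf N$-stick, in the same way. Each trimmed stick keeps all its sites whose longitudinal coordinate is within $n/4$ of its centre. In particular it keeps the sites on which other sticks end.

Let $\mathcal S$ be the union of the trimmed sticks. For each $x\in\mathcal S\cap B(0,D)$, the set $\mathcal S$ meets both pairs $x\pm\mathsf N$ or both pairs $x\pm\mathsf E$. So bootstrap percolation cannot add $x$ before it has added a neighbour of $x$ in $\mathcal S$.

The set $\mathcal S$ has a site in $B(0,n)$, and that site is not added before step $D/2$. By translation invariance and Proposition 2.1(1),
$$\mu(\tau_{BP})\ge cD/n^2\ge e^{c\Lambda}.\qquad∎$$

### 4.2. Part II: the upper bound

We use the constrained Poincaré inequality of [MT] in the case of a single translation-invariant constraint.

**Theorem 4.2** ([MT, Theorem 2])**.** *Let $\phi:\mathbb Z^2\to\mathbb Z$ be linear and let $\Delta\subset\{\phi<0\}$ be finite. Let $\hat c_0$ be the indicator of an event depending only on $\omega_\Delta$, and let $\hat c_x$ be its translates. If $(|\Delta|+1)\,\mu(1-\hat c_0)<1/4$, then*
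$$\operatorname{Var}(f)\le4\sum_x\mu(\hat c_x\operatorname{Var}_xf)\quad\text{for all local }f.$$

We also need to know that typical configurations are good.

**Lemma 4.3.** *Fix $\delta,C_0>0$ and let $\varepsilon$ be small. If $\operatorname{diam}W\le\varepsilon^{-C_0}$ and $L\ge\Lambda\varepsilon^{-\delta}$, the vacant set is $L$-good in $W$ with probability at least $1-e^{-c_\delta L}$.*

*Proof.* For $r<5$ one can take $Z=D$ in Definition 3.1. For $r\ge5$, let $n$ be the largest power of two with $2n\le r-1$. In the coordinates of $\mathbb L$, a path with at least $r$ sites crosses some box $[in,(i+3)n]\times[jn,(j+1)n]$ vertically.

The set $D$ meets at most $C(1+\operatorname{diam}(D)/r)^2$ such boxes. By Menger's theorem, the occupied crossings of one box that lie in $D$ are all met by a set of at most $M_n$ sites of $D$.

So it suffices that $M_n\le L/C$ for polynomially many boxes, in $1/\varepsilon$, and for both kinds of paths. This follows from Proposition 2.1(3), applied with $\delta/2$, and a union bound. ∎

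**The auxiliary constraint.** Fix $\delta\in(0,1/3)$ and set
$$\ell=\lceil\varepsilon^{-2-2/\alpha}\rceil,\qquad n=\lceil\exp(2\Lambda\varepsilon^{-2\delta})\rceil,\qquad L=\Lambda\varepsilon^{-3\delta},\qquad S=\Lambda\varepsilon^{-5\delta}.$$
By Theorem 3.4, any fixed multiple of $(L+\Phi_3(300\ell))\log\ell$ is at most $S/4$ for small $\varepsilon$.

Let $\phi(z)=2z_2-z_1$. The half-plane $\{\phi<0\}$ is a $3$-terrain. It contains the set $U=(-\mathsf N)\cup\mathsf E$, which facilitates the origin. For $0\le i\le n$ put
$$y_i=-(100+5i)\ell\,\vec e_2,\qquad W_i=B(y_i,1000\ell)\cap\{\phi<0\},\qquad\Delta=\bigcup_iW_i.$$

Let $A$ be the set of vacant sites *in $\Delta$*. Let $\mathcal X$ be the family of sets of size at most $S$ that are contained in some $W_i$. Define $\hat c_0=1$ if there is a legal path from $A$, all of whose sets belong to $\mathcal X$, that ends with $U\subset A\cup X_k$.

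**Good and super-good events.** Call $i$ *good* if $A$ is $L$-good in $W_i$ and $W_i\setminus A$ contains no $\mathsf N$- or $\mathsf E$-path with at least $\kappa\ell$ sites. By Lemma 4.3 and Proposition 2.1(2), $i$ is good with probability at least $1-e^{-c_\delta L}$.

Call $i$ *super-good* if
$$\operatorname{cost}_{B(y_i,2\ell)}\big(B(y_i,\ell)\mid A\cap B(y_i,2\ell)\big)\le S/4.$$
These events are independent for different $i$.

With probability at least $1/2$, the set $A$ is $\Lambda\varepsilon^{-\delta}$-good in $B(y_i,2\ell)$. By Lemma 3.5(b), emptying at most $s=C\Lambda\varepsilon^{-\delta}\log\ell$ sites of this ball then makes $i$ super-good. This operation is at most $(C\ell^2)^s$-to-one, and it multiplies the weight of a configuration by at least $q^s$. Hence
$$\mu(i\text{ is super-good})\ge\tfrac12\big(q/(C\ell^2)\big)^s\ge\exp(-\Lambda\varepsilon^{-2\delta}).$$

**Lemma 4.4.** *If every $i$ is good and some $i$ is super-good, then $\hat c_0=1$.*

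*Proof.* Let $Z_i\subset B(y_i,2\ell)$ be a seed for $B(y_i,\ell)$, so that $|Z_i|\le S/4$. Define the convex set
$$P_i=\{y\in\mathbb R^2:\ |y-y_i|\le998\ell,\ \phi(y)\le-5\ell\}.$$
It contains $y_i$ and the balls $B(y_{i\pm1},2\ell)$. Moreover $B(y,2\ell)\subset W_i$ for all $y\in P_i$.

By Lemma 3.5(a), we can displace a vacant ball of radius $\ell$ inside $P_i$, in steps of length $\kappa\ell$, at cost $\Phi_3(\ell)$ per step. Any point of $P_i$ is reached from $y_i$ in a bounded number of steps. By Lemma 3.2(a),
$$\operatorname{cost}_{W_i}(P_i\cap\mathbb Z^2\mid A\cup Z_i)\le C\,\Phi_3(\ell)\log\ell. \tag{4.1}$$
For a super-good $i$, the same argument bounds $\operatorname{cost}_{W_i}(P_i\cap\mathbb Z^2\mid A)$ by $S/2$.

Start from a super-good index $j$ and empty $Z_j$. By (4.1) we can use $Z_j$ to empty $Z_{j-1}$, and then use $Z_{j-1}$ to refill $Z_j\setminus Z_{j-1}$. Repeating this, we reach the state in which only $Z_0\setminus A$ is held empty. Every intermediate set belongs to $\mathcal X$.

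For the last stage consider the $3$-terrains
$$I=\{z:z_2\le-100\ell\},\qquad F=I\cup\big((4\ell\,\vec e_2+\mathcal C_3)\cap\{\phi<0\}\big).$$
The set $F\setminus I$ is contained in $W_0$ and has diameter at most $300\ell$. The sites of $I$ adjacent to it lie in the row $z_2=-100\ell$, with $-157\ell\le z_1\le36\ell$. So they belong to $P_0$.

A sweep from $I$ under $F$ reaches every site of $U$. Otherwise Lemma 3.3(b) would give an arc of $F$ through or below such a site. Both $\phi$ and the height are non-increasing along $\mathsf E$-paths, so this arc could not leave $F$ within $\ell$ steps to the right. That is impossible because $0$ is good.

By (4.1) and Lemma 3.2(a),
$$\operatorname{cost}_{W_0}(U\mid A\cup Z_0)\le C\,\Phi_3(300\ell)\log\ell\le S/4.$$
We finish by emptying the four sites of $U$ one after another. ∎

Lemma 4.4 gives
$$\mu(1-\hat c_0)\le(n+1)e^{-c_\delta L}+\exp\big(-n\,e^{-\Lambda\varepsilon^{-2\delta}}\big).$$
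Since $|\Delta|\le Cn\ell^2$ and $\log n=o(L)$, the hypothesis of Theorem 4.2 holds for small $\varepsilon$.

**Canonical paths.** Write $\omega^X$ for $\omega$ flipped on the set $X$. Suppose that $\hat c_0(\omega)=1$. After erasing loops, the legal path in the definition of $\hat c_0$ has at most $|\mathcal X|$ steps. It uses only vacancies in $\Delta$, so it is legal whatever the value of $\omega_0$.

Run this path, flip the origin, and run the path backwards. This joins $\omega$ to $\omega^{\{0\}}$ by at most $2|\mathcal X|+1$ moves of the Spiral KCM. Each move occurs at a site of $\Delta\cup\{0\}$. It starts from a configuration $\omega^X$ or $\omega^{X\cup\{0\}}$ with $X\in\mathcal X$.

For fixed $X$, each of these two changes of variables has density at most $\min(p,q)^{-S-1}$. By the Cauchy–Schwarz inequality,
$$\mu(\hat c_0\operatorname{Var}_0f)\le C\,|\mathcal X|^2\min(p,q)^{-S}\sum_{z\in\Delta\cup\{0\}}\mu(c_z\operatorname{Var}_zf).$$

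Now sum over translates and apply Theorem 4.2. Since $|\mathcal X|\le(n+1)(C\ell^2)^S$, we obtain
$$T_{\rm rel}\le C\,|\Delta|\,|\mathcal X|^2\min(p,q)^{-S}\le\exp(\Lambda\varepsilon^{-6\delta})$$
for small $\varepsilon$. As $\delta$ was arbitrary, Theorem 1 follows. ∎

## Appendix A. Proof of the first inequality in (1.1)

Fix the initial configuration, and let $\tau_{BP}(x)$ be the bootstrap time of the site $x$. Suppose that $\tau_{BP}(x)\ge k\ge2$, and consider the first time at which the KCM empties $x$.

One of the four vacancies used in that move has bootstrap time at least $k-1$. That site was therefore occupied initially, and it was first emptied at an earlier time.

By induction, if $\tau_{BP}\ge k\ge1$ and $\tau_0\le t$, there are $k$ distinct sites with two properties. They form an $\ell^\infty$-nearest-neighbour path ending at the origin, and their clocks ring in order before time $t$. This has probability at most $8^kt^k/k!$, which is less than $1/2$ for $t=k/100$.

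Thus $\mathbb E_\omega(\tau_0)\ge\tau_{BP}(\omega)/200$. Averaging over $\omega$ gives the inequality. ∎
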